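\documentclass[3p,11pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bfG}{\mathbf{G}}
\newcommand{\bfI}{\mathbf{I}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\bfzero}{\boldsymbol{0}}
\newcommand{\bfphi}{\boldsymbol{\varphi}}
\newcommand{\bfPhi}{\boldsymbol{\Phi}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Spark}{\operatorname{spark}}
\newcommand{\abs}[1]{|{#1}|}
\newcommand{\set}[1]{\{{#1}\}}
\newcommand{\norm}[1]{\|{#1}\|}
\newcommand{\ip}[2]{\langle{#1},{#2}\rangle}

\newtheorem{theorem}{Theorem}[section]

\begin{document}
\begin{frontmatter}
\title{Regular simplices in equiangular tight frames via a sum of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

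\begin{abstract}
An equiangular tight frame (ETF) is a sequence of vectors whose coherence attains the Welch bound.
Its spark is the size of its smallest linearly dependent subset.
Fickus, Jasper, King and Mixon proved that this spark meets the lower bound of Donoho and Elad exactly when the ETF contains a regular simplex.
Their proof, like its later versions, rests on the equality case of the Welch bound and on Gershgorin's circle theorem.
We give a self-contained proof that needs neither.
It writes the squared norm of a short linear combination of frame vectors as a sum of squares, from which one reads off both the spark bound and the dependencies that attain it.
The characterization of regular simplices by triple products follows from the same identity.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Let $\bbH$ be a Hilbert space of dimension $d$ over $\bbF\in\set{\bbR,\bbC}$, and let $n>d$.
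Nonzero vectors $\set{\bfphi_j}_{j=1}^n$ of equal norm form an \textit{equiangular tight frame} (ETF) for $\bbH$ when $\abs{\ip{\bfphi_i}{\bfphi_j}}$ takes a single value over all $i\neq j$ and, for some $a>0$, every $\bfy\in\bbH$ satisfies $\sum_{j=1}^n\ip{\bfphi_j}{\bfy}\bfphi_j=a\bfy$.
Among equal norm sequences, these are the ones whose \textit{coherence} $\mu:=\max_{i\neq j}\abs{\ip{\bfphi_i}{\bfphi_j}}/\norm{\bfphi_j}^2$ attains the \textit{Welch bound} $\mu\geq\frac1s$~\cite{Welch74,StrohmerH03}, where
\begin{equation}
\label{eq.s}
s:=\bigl[\tfrac{d(n-1)}{n-d}\bigr]^{\frac12}.
\end{equation}
Small coherence rules out short linear dependencies.
To be precise, the least size of a dependent subset is called the \textit{spark}, and Donoho and Elad~\cite{DonohoE03} showed that
\begin{equation}
\label{eq.spark}
\Spark\set{\bfphi_j}_{j=1}^n\geq\tfrac1\mu+1.
\end{equation}
Steiner ETFs meet this bound~\cite{FickusMT12}, since they are assembled from \textit{regular simplices}, that is, from sets of $k\geq2$ vectors that form an ETF for a space of dimension $k-1$.
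The central result of Fickus, Jasper, King and Mixon~\cite[Theorem~3.1]{FickusJKM18} says that an ETF can meet it in no other way.
The regular simplices in an ETF are exactly its dependent subsets of size $s+1$, and so equality holds in~\eqref{eq.spark} if and only if there is one.
This paper gives a more elementary proof of that theorem.

The proof in~\cite{FickusJKM18} is a short deduction from two earlier theorems.
The first is that vectors attaining the Welch bound are an ETF and conversely, which is proved by computing the Frobenius distance from the frame operator to a multiple of the identity.
The second is~\eqref{eq.spark}, which is proved by locating the eigenvalues of Gram matrices with Gershgorin's theorem.
A further argument, using Naimark complements, then describes the simplices by their triple products~\cite[Theorem~4.2]{FickusJKM18}.
Later treatments~\cite{FickusS20,FickusL23} also pass through the Welch bound.
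The most economical one we know is that of Fickus and Lake~\cite[Section~2]{FickusL23}, who shorten the triple product argument but retain both of the earlier theorems.
See~\cite{King25,JorqueraK25} for related work on smallest dependent sets and on finite fields.

Here, the single identity~\eqref{eq.squares} takes the place of both theorems.
It is verified by expanding squares.
It proves the spark bound, and for $s+1$ vectors it turns linear dependence into a list of equations with two terms each.
Tightness, triple products and Naimark complements are then read from that list.
The remaining implication comes from a $2\times2$ determinant.
No eigenvalues or matrix norms are involved, and no step depends on a cited result.

The identity has a counterpart in spectral graph theory.
Its sum of squares is the Laplacian quadratic form of a \textit{complex unit gain graph}~\cite[Lemma~4.3]{Reff12}, here the complete graph whose gains are the negated inner products.
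The fact that such a form degenerates exactly when the gains around every cycle multiply to $1$ is also known~\cite[Corollary~2.4]{Reff12}, and goes back to Zaslavsky~\cite{Zaslavsky03}.
For real equiangular lines, the special role of vectors with pairwise negative inner products is classical~\cite{LemmensS73}, and was applied to compressed sensing in~\cite{BandeiraFMW13}.
Our contribution is the observation that this quadratic form proves the theorems of~\cite{FickusJKM18} directly.

Section~2 fixes notation and a scaling.
Section~3 contains the identity and the proof of the main result (Theorem~\ref{thm.main}).
In Section~4 we obtain the triple product characterization (Theorem~\ref{thm.triple}).
In Section~5 we remove a further use of a Welch-type bound, from the construction of fusion frames in~\cite{FickusJKM18} (Theorem~\ref{thm.fusion}).

\section{Background}

Our inner products are linear in the second argument.
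Given vectors $\set{\bfphi_j}_{j=1}^n$, we write $g_{ij}:=\ip{\bfphi_i}{\bfphi_j}$.
A nonempty subset $\calK$ of $[n]:=\set{1,\dotsc,n}$ has the \textit{synthesis operator} $\bfPhi_\calK:\bbF^\calK\to\bbH$, $\bfPhi_\calK\bfx:=\sum_{j\in\calK}x_j\bfphi_j$, and the \textit{Gram matrix} $\bfG_\calK:=\bfPhi_\calK^*\bfPhi_\calK^{}=[g_{ij}]_{i,j\in\calK}$.
By linearity, tightness need only be tested on a spanning set.
Thus $\set{\bfphi_j}_{j\in\calK}$ is tight for its span, with constant $b$, exactly when
\begin{equation}
\label{eq.tight}
\sum_{i\in\calK}g_{ij}\bfphi_i=b\bfphi_j\ \text{ for all }j\in\calK,
\qquad\text{that is,}\qquad
\bfPhi_\calK\bfG_\calK=b\bfPhi_\calK.
\end{equation}

From now on $\set{\bfphi_j}_{j=1}^n$ is an ETF for $\bbH$ with $n>d$.
(When $n=d$ an ETF is a basis, and has neither dependent subsets nor regular simplices.)
We rescale it so that $\norm{\bfphi_j}^2$ is the number $s$ in~\eqref{eq.s}, which changes neither its coherence, its dependent subsets nor its simplices.
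Let $w$ be the common value of $\abs{g_{ij}}$ for $i\neq j$.
If a $k$-element set $\calK$ satisfies~\eqref{eq.tight}, then taking the inner product with $\bfphi_j$ gives
\begin{equation}
\label{eq.diagonal}
(k-1)w^2=s(b-s).
\end{equation}
For $\calK=[n]$ we have $b=a=\frac{ns}d$, as one sees from the trace of $\sum_j\bfphi_j^{}\bfphi_j^*=a\bfI$.
The right side of~\eqref{eq.diagonal} is then $s^2\frac{n-d}d=n-1$, so $w=1$.
In summary,
\begin{equation*}
g_{jj}=s,\qquad \abs{g_{ij}}=1\ \text{ for }i\neq j,\qquad \mu=\tfrac1s.
\end{equation*}

\section{The smallest dependent subsets of an equiangular tight frame}

Take a $k$-element subset $\calK$ of $[n]$ and any $\bfx\in\bbF^\calK$.
Our proof is based on the identity
\begin{equation}
\label{eq.squares}
\norm{\bfPhi_\calK\bfx}^2=(s+1-k)\norm{\bfx}^2+\sum_{\substack{i,j\in\calK\\ i<j}}\abs{x_i+g_{ij}x_j}^2.
\end{equation}
To check it, expand both sides.
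Each has the cross term $2\operatorname{Re}(\overline{x_i}g_{ij}x_j)$ for every pair $i<j$.
Each also gives $\abs{x_j}^2$ the coefficient $s$, since $j$ belongs to $k-1$ pairs and $\abs{g_{ij}}=1$.

\begin{theorem}[Theorem~3.1 of~\cite{FickusJKM18}]
\label{thm.main}
Let $\set{\bfphi_j}_{j=1}^n$ be an ETF for a real or complex space of dimension $d<n$, and define $s$ by~\eqref{eq.s}.
Then $\set{\bfphi_j}_{j\in\calK}$ is a regular simplex if and only if it is linearly dependent and $\#(\calK)=s+1$.
Moreover, \eqref{eq.spark} holds, and it is an equality if and only if the ETF contains a regular simplex.
\end{theorem}

\begin{proof}
Let $k=\#(\calK)$.

($\Rightarrow$)
A regular simplex satisfies~\eqref{eq.tight} for some $b$, so the columns of $b\bfI-\bfG_\calK$ lie in the one-dimensional space $\ker\bfPhi_\calK$.
Any $2\times2$ principal minor of this matrix therefore vanishes, giving $(b-s)^2=1$.
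Taking absolute values in~\eqref{eq.diagonal} now yields $k-1=s$.
The vectors are dependent because their span has dimension $k-1$.

($\Leftarrow$)
When $k=s+1$, the first term on the right of~\eqref{eq.squares} disappears, and so
\begin{equation}
\label{eq.kernel}
\bfPhi_\calK\bfx=\bfzero
\quad\Longleftrightarrow\quad
x_i=-g_{ij}x_j\ \text{ for all distinct }i,j\in\calK.
\end{equation}
(The equations for $(i,j)$ and $(j,i)$ are equivalent, as $g_{ij}g_{ji}=1$.)
Thus the entries of a null vector all have the same modulus, and so any $s$ of our vectors are independent.
Since all $s+1$ are dependent, they span a space of dimension $s$ and have a null vector $\bfx$ with unimodular entries.
For this $\bfx$, \eqref{eq.kernel} reads $\bfG_\calK=(s+1)\bfI-\bfx\bfx^*$.
Multiplying on the left by $\bfPhi_\calK$ gives~\eqref{eq.tight} with $b=s+1$, so the vectors are a regular simplex.

Finally, when $k<s+1$ the right side of~\eqref{eq.squares} is positive for every $\bfx\neq\bfzero$.
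Hence the spark is at least $s+1=\frac1\mu+1$.
It equals this number exactly when some $s+1$ of the vectors are dependent, that is, form a regular simplex.
\end{proof}

The matrix $b\bfI-\bfG_\calK$ is the Gram matrix of a Naimark complement, and its having rank one is also the idea behind~\cite[Theorem~4.2]{FickusJKM18}.
Above we need just one of its minors, so no complement has to be constructed.

For an illustration, take the $10$-vector ETF for a real $5$-dimensional space that serves as a running example in~\cite{FickusJKM18}.
It has $s=3$, and in our scaling four of its vectors are
\begin{align*}
\bfphi_1&=\tfrac1{\sqrt2}(1,1,1,-1,-1,-1),&
\bfphi_2&=\tfrac1{\sqrt2}(1,1,-1,1,-1,-1),\\
\bfphi_6&=\tfrac1{\sqrt2}(1,-1,1,-1,1,-1),&
\bfphi_8&=\tfrac1{\sqrt2}(1,-1,-1,1,1,-1).
\end{align*}
For $\calK=\set{1,2,6,8}$, identity~\eqref{eq.squares} becomes
\begin{equation*}
\norm{\bfPhi_\calK\bfx}^2
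=(x_1+x_2)^2+(x_1+x_6)^2+(x_1-x_8)^2+(x_2-x_6)^2+(x_2+x_8)^2+(x_6+x_8)^2.
\end{equation*}
All six squares vanish at $(x_1,x_2,x_6,x_8)=(1,-1,-1,1)$, so these four vectors are a regular simplex.

\section{Triple products and Naimark complements of regular simplices}

By Theorem~\ref{thm.main}, a set of $s+1$ frame vectors is a regular simplex exactly when the equations in~\eqref{eq.kernel} have a nonzero solution.
This can be tested three indices at a time.
The solutions also describe the \textit{Naimark complements} of the simplex in $\bbF^1$.
Since its tight frame constant is $s+1$, these are by definition the scalar sequences $\set{c_j}_{j\in\calK}$ whose Gram matrix $[\overline{c_i}c_j]$ is $(s+1)\bfI-\bfG_\calK$.

\begin{theorem}[Theorem~4.2 of~\cite{FickusJKM18}]
\label{thm.triple}
Let $\set{\bfphi_j}_{j=1}^n$ be an ETF scaled as in Section~2, and let $\#(\calK)=s+1$.
Then $\set{\bfphi_j}_{j\in\calK}$ is a regular simplex if and only if $g_{ij}g_{jl}g_{li}=-1$ for all distinct $i,j,l\in\calK$.
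When this holds, $\set{c_j}_{j\in\calK}$ is a Naimark complement of it if and only if every $c_j$ is unimodular and $\sum_{j\in\calK}\overline{c_j}\bfphi_j=\bfzero$.
\end{theorem}

\begin{proof}
($\Rightarrow$)
Take a null vector $\bfx$ with unimodular entries.
Three applications of~\eqref{eq.kernel} give $x_i=-g_{ij}g_{jl}g_{li}x_i$, and we cancel $x_i$.

($\Leftarrow$)
Fix $l\in\calK$, and put $x_l:=1$ and $x_j:=-g_{jl}$ for $j\neq l$.
The equations in~\eqref{eq.kernel} that involve $l$ hold by construction.
The others hold because $-g_{ij}x_j=g_{ij}g_{jl}=-g_{il}=x_i$.
So the vectors are dependent, and Theorem~\ref{thm.main} applies.

For the last claim put $x_j:=\overline{c_j}$, so that being a Naimark complement means $\bfx\bfx^*=(s+1)\bfI-\bfG_\calK$.
The diagonal of this equation says that each $x_j$ is unimodular.
Given that, its other entries are the equations in~\eqref{eq.kernel}.
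\end{proof}

\section{Fusion frames from disjoint regular simplices}

Subspaces of $\bbH$ of equal dimension, with orthogonal projections $\set{\bfP_t}_{t=1}^v$, form an \textit{equichordal tight fusion frame} when $\sum_t\bfP_t$ is a positive multiple of $\bfI$ and $\Tr(\bfP_t\bfP_u)$ is the same for all $t\neq u$.
In~\cite{FickusJKM18}, the next result is obtained by solving for $d$ in terms of $v$ and $s$ and then verifying equality in a Welch bound for subspaces.
Both defining properties can instead be checked directly.

\begin{theorem}[Theorem~6.2 of~\cite{FickusJKM18}]
\label{thm.fusion}
If an ETF for $\bbH$ is partitioned into regular simplices, then their spans form an equichordal tight fusion frame for $\bbH$.
\end{theorem}

\begin{proof}
Scale the ETF as in Section~2, and let $\set{\calK_t}_{t=1}^v$ be the partition.
By Theorem~\ref{thm.main} and its proof, each simplex has $s+1$ vectors, an $s$-dimensional span and tight frame constant $s+1$.
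Thus $\bfP_t=\frac1{s+1}\sum_{j\in\calK_t}\bfphi_j^{}\bfphi_j^*$.
It follows that $\sum_t\bfP_t=\frac a{s+1}\bfI$, and that for $t\neq u$,
\begin{equation*}
\Tr(\bfP_t\bfP_u)=\tfrac1{(s+1)^2}\sum_{i\in\calK_t}\sum_{j\in\calK_u}\abs{g_{ij}}^2=1.\qedhere
\end{equation*}
\end{proof}

\begin{thebibliography}{99}

\bibitem{BandeiraFMW13}
A.~S.~Bandeira, M.~Fickus, D.~G.~Mixon, P.~Wong,
The road to deterministic matrices with the restricted isometry property,
J.\ Fourier Anal.\ Appl.\ 19 (2013) 1123--1149.

\bibitem{DonohoE03}
D.~L.~Donoho, M.~Elad,
Optimally sparse representation in general (nonorthogonal) dictionaries via $\ell^1$ minimization,
Proc.\ Natl.\ Acad.\ Sci.\ USA 100 (2003) 2197--2202.

\bibitem{FickusJKM18}
M.~Fickus, J.~Jasper, E.~J.~King, D.~G.~Mixon,
Equiangular tight frames that contain regular simplices,
Linear Algebra Appl.\ 555 (2018) 98--138, arXiv:1711.07081.

\bibitem{FickusL23}
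M.~Fickus, E.~C.~Lake,
Doubly transitive equiangular tight frames that contain regular simplices,
arXiv:2302.08879.

\bibitem{FickusMT12}
M.~Fickus, D.~G.~Mixon, J.~C.~Tremain,
Steiner equiangular tight frames,
Linear Algebra Appl.\ 436 (2012) 1014--1027.

\bibitem{FickusS20}
M.~Fickus, C.~A.~Schmitt,
Harmonic equiangular tight frames comprised of regular simplices,
arXiv:1903.09177.

\bibitem{JorqueraK25}
I.~Jorquera, E.~J.~King,
On the structure of frames and equiangular lines over finite fields and their connections to design theory,
arXiv:2505.12175.

\bibitem{King25}
E.~J.~King,
$k$-Homogeneous equiangular tight frames,
arXiv:2505.00160.

\bibitem{LemmensS73}
P.~W.~H.~Lemmens, J.~J.~Seidel,
Equiangular lines,
J.\ Algebra 24 (1973) 494--512.

\bibitem{Reff12}
N.~Reff,
Spectral properties of complex unit gain graphs,
Linear Algebra Appl.\ 436 (2012) 3165--3176; results numbered as in arXiv:1110.4554.

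\bibitem{StrohmerH03}
T.~Strohmer, R.~W.~Heath,
Grassmannian frames with applications to coding and communication,
Appl.\ Comput.\ Harmon.\ Anal.\ 14 (2003) 257--275.

\bibitem{Welch74}
L.~R.~Welch,
Lower bounds on the maximum cross correlation of signals,
IEEE Trans.\ Inform.\ Theory 20 (1974) 397--399.

\bibitem{Zaslavsky03}
T.~Zaslavsky,
Biased graphs IV: Geometrical realizations,
J.\ Combin.\ Theory Ser.\ B 89 (2003) 231--297.

\end{thebibliography}
\end{document}
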